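\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{eg}[thm]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}
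\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Supp}{Supp}

\title[Numerically pure morphisms]{Log discrepancies and adjoint ideals under numerically pure morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05; Secondary 14E30, 14F18}

\begin{document}

\begin{abstract}
We show that along a pure morphism $Y\to X$ of normal affine complex varieties, every divisorial valuation over $X$ lifts to one over $Y$ whose log discrepancy is not larger. This gives a local canonical bundle formula, in the form of an inequality, for arbitrarily singular pairs. Purity can be weakened to a condition that we call numerical purity, which is necessary and sufficient for multiplier ideals to descend when the generic fiber is of klt type. We extend the theorem of Takagi and Yamaguchi on adjoint ideals to all numerically pure morphisms and to maximal non-lc ideals. An example shows that the inequality cannot in general be realized by a boundary divisor on $X$, even when the morphism has a section.
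\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R\subseteq S$ be normal domains of finite type over $\C$, and let $f\colon Y=\Spec S\to X=\Spec R$ be the associated morphism. One calls $f$ \emph{pure} if the inclusion stays injective after tensoring with any $R$-module. Faithfully flat morphisms, quotients by reductive groups and morphisms with a section are all pure. The singularities of $X$ are then expected to be no worse than those of $Y$. In this paper we prove this one valuation at a time, and we determine the morphisms for which such descent holds.

The expectation was confirmed for rational singularities by Boutot \cite{Bo} and for $\Q$-Gorenstein klt singularities by Schoutens \cite{Sch}. For singularities of klt type it is due to Braun, Greb, Langlois and Moraga \cite{BGLM} for reductive quotients and to Zhuang \cite{Zhu} in general; another proof appears in \cite{AA}. Godfrey and Murayama \cite{GM} treated lc singularities when $K_X$ is Cartier. For worse singularities one compares ideals. Extending \cite{Ya1}, Takagi and Yamaguchi proved the following theorem (see also \cite{Ya2}).

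\begin{thm}[{\cite[Theorem 1.2]{TY}}]\label{TYthm}
Let $f$ be pure. Let $D$ be a reduced divisor and $\Gamma$ an effective $\Q$-Weil divisor on $X$ without common components. Assume that $\bigoplus_{i\ge0}\sO_X(\lfloor -i(K_X+D+\Gamma)\rfloor)$ is finitely generated and that the cycle-theoretic pullback $E$ of $D$ is reduced.
\begin{enumerate}
\item If $f$ is faithfully flat, then $\adj_E(Y,E+f^*\Gamma)\subseteq\adj_D(X,D+\Gamma)S$.
\item Suppose that the components of $E$ are disjoint, and that either $K_X+D+\Gamma$ is $\Q$-Cartier or $\bigoplus_{i\ge0}\sO_Y(iB)$ is finitely generated for all reduced divisors $B$. Then $\adj_E(Y,E+f^*\Gamma)\cap R\subseteq\adj_D(X,D+\Gamma)$.
\end{enumerate}
\end{thm}

At the end of \cite[Section 2]{Zhu}, Zhuang asks for a local canonical bundle formula for pure morphisms. Our main result is such a formula, and Theorem \ref{TYthm} (2) is one of its consequences. We need some terminology.

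For a $\Q$-Weil divisor $\Gamma$ on $X$ and a divisorial valuation $v$ over $X$, let $v(\Gamma)=\inf_m v(R(-m\Gamma))/m$. Let $A_{X,\Gamma}(v)$ be the log discrepancy in the sense of \cite{dFH,BdFF}. It is the supremum of the usual log discrepancies $A_{X,\Gamma+B}(v)$ over the \emph{boundaries} $B$, by which we mean the effective $\Q$-Weil divisors making $K_X+\Gamma+B$ $\Q$-Cartier.

A prime divisor $G\subset Y$ \emph{lies over} a prime divisor $P\subset X$ if it dominates $P$. We then write $e_G$ for the ramification index. We put $f^\circ\Gamma=\sum e_G\ord_P(\Gamma)\,G$, where the sum is over all such pairs $(G,P)$. Thus $f^\circ\Gamma$ is the pullback $f^*\Gamma$ with its exceptional components deleted. Divisors $\Gamma$ on $X$ and $\Delta$ on $Y$ satisfy the \emph{Hurwitz condition} if
\[
1-\ord_G\Delta\le e_G(1-\ord_P\Gamma)\quad\text{whenever $G$ lies over $P$.}
\]
This holds if $\Delta\ge f^\circ\Gamma$. Finally, $f$ is \emph{numerically pure} if
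\begin{equation}\label{np}
h\in \ba S(-f^\circ D)\cap R\quad\Longrightarrow\quad v(h)\ge v(\ba)+v(D)
\end{equation}
for all ideals $\ba\subseteq R$, all effective Weil divisors $D$ on $X$ and all divisorial valuations $v$ over $X$. Pure morphisms are numerically pure, and so are solid ones. The converse fails in both cases (Proposition \ref{examples} and Example \ref{nonsolid}).

\begin{thm}[Section \ref{liftsec}]\label{main}
Let $f$ be numerically pure. Let $\Gamma$ and $\Delta$ be effective $\Q$-Weil divisors on $X$ and $Y$ satisfying the Hurwitz condition, with $K_Y+\Delta$ $\Q$-Cartier. Then every divisorial valuation $v$ over $X$ extends to a divisorial valuation $w$ over $Y$ such that
\[
A_{Y,\Delta}(w)\le A_{X,\Gamma}(v).
\]
\end{thm}

The function $v\mapsto\inf_w A_{Y,\Delta}(w)$ describes the discriminant of $(Y,\Delta)\to X$ in the sense of Kawamata \cite{Kaw}. The theorem says that a bound on the discriminant in codimension one on $X$ propagates to all birational models of $X$. For adjoint ideals we obtain the following.

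\begin{thm}[Section \ref{idealsec}]\label{adjthm}
Let $D$ be a reduced divisor and $\Gamma$ an effective $\Q$-Weil divisor on $X$ without common components. Let $\ba\subseteq R$ be a nonzero ideal vanishing on no component of $D$, and let $t\ge0$.
\begin{enumerate}
\item If $f$ is flat and $E=f^*D$ is reduced, then
\[
\adj_E(Y,E+f^*\Gamma,(\ba S)^t)\subseteq\adj_D(X,D+\Gamma,\ba^t)S.
\]
\item Let $f$ be numerically pure. Let $E$ be any reduced divisor on $Y$ containing all the prime divisors that lie over components of $D$. Let $\Delta$ be an effective $\Q$-Weil divisor such that $\Gamma$ and $\Delta$ satisfy the Hurwitz condition. Assume, so that the left-hand side below is defined, that no component of $E$ lies in $\Supp\Delta\cup V(\ba S)$. Then
\[
\adj_E(Y,E+\Delta,(\ba S)^t)\cap R\subseteq\adj_D(X,D+\Gamma,\ba^t).
\]
\item Conversely, suppose that $\J(Y)\cap R\ne0$, that is, the generic fiber is of klt type. If $\J(Y,f^\circ\Gamma,\ba S)\cap R\subseteq\J(X,\Gamma,\ba)$ for all effective Weil divisors $\Gamma$ and all nonzero ideals $\ba$, then $f$ is numerically pure.
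\end{enumerate}
\end{thm}

Compared with Theorem \ref{TYthm}, no finite generation is needed. In (2) the pullback of $D$ need not be reduced, the components of $E$ may meet, and $\Delta$ may be smaller than $f^*\Gamma$. By (3), the hypothesis on $f$ in (2) is optimal.

Theorem \ref{main} involves no perturbation, so it also applies to ideals defined by non-strict inequalities. Put
\[
\J'(X,\Gamma,\ba^t)=\{h\in R\mid v(h)+A_{X,\Gamma}(v)\ge tv(\ba)\text{ for all divisorial $v$ over $X$}\}.
\]
When $K_X+\Gamma$ is $\Q$-Cartier, this is the maximal non-lc ideal of \cite{FST}.

\begin{cor}\label{nonlc}
Under the assumptions of Theorem \ref{main},
\[
\J'(Y,\Delta,(\ba S)^t)\cap R\subseteq\J'(X,\Gamma,\ba^t).
\]
If $(Y,\Delta)$ is lc, then $A_{X,\Gamma}\ge0$, and every $v$ with $A_{X,\Gamma}(v)=0$ is the restriction of an lc place of $(Y,\Delta)$.
\end{cor}

In particular, the extra conditions (i) and (ii) in \cite[Theorem 1.4]{TY} are unnecessary (Remark \ref{lcrem}).

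We outline the proof of Theorem \ref{main}. It stays in characteristic zero and does not use the minimal model program. To bound $A_{X,\Gamma}(v)$ from below, we must produce sections of $-r(K_X+\Gamma)$ with small $v$-value. We borrow Viehweg's fiber product trick \cite{Vie}. The canonical class of the $r$-fold fiber product of $Y$ over $X$ involves $-(r-1)K_X$, so top forms on it give the desired sections with coefficients in $S$. Enough top forms are supplied by the Koszul complex proof of Skoda's theorem \cite[Section 9.6]{Laz}, with an error independent of $r$. Numerical purity is used only at the end, to remove the coefficients in $S$. That exceptional divisors of $f$ can be ignored was already exploited in \cite[Lemma 2.2]{Zhu}.

The strongest conceivable form of Theorem \ref{main} would replace $A_{X,\Gamma}$ by $A_{X,\Gamma+B}$ for an actual boundary $B$. It would also make Corollary \ref{nonlc} true for the non-lc ideal defined as a sum over boundaries. Both statements are false.

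\begin{thm}[Section \ref{exsec}]\label{counter}
There are a morphism $f\colon Y\to X$ of normal affine varieties admitting a section, effective Weil divisors $\Gamma$ and $\Delta\ge f^\circ\Gamma$ with $K_Y+\Delta\sim0$, and a divisorial valuation $v$ over $X$ such that
\[
A_{X,\Gamma+B}(v)<A_{Y,\Delta}(w)
\]
for every boundary $B$ and every divisorial extension $w$ of $v$ over $Y$. Moreover, $\J'(Y,\Delta)\cap R\not\subseteq\sum_B\J'(X,\Gamma+B)$.
\end{thm}

The pair $(Y,\Delta)$ in this example is not lc. We do not address here whether $X$ has an lc boundary whenever $Y$ does \cite[Question 2.11]{Zhu}.

\begin{notation}
All varieties are over $\C$. A divisorial valuation is a positive rational multiple of $\ord_F$, for a prime divisor $F$ on a normal model. It is \emph{over} $\Spec R$ if it is nonnegative on $R$. Its valuation ring and residue field are $\sO_v$ and $k(v)$. By Abhyankar's inequality, the restriction of a divisorial valuation to a subfield containing $\C$ is divisorial or trivial. Orders and log discrepancies at the trivial valuation are zero.
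\end{notation}

\section{Preliminaries}

\subsection{Orders of top forms}
For $w=c\ord_F$ and a rational top form $\Omega$, put $\lambda_w(\Omega)=c(\ord_F\Omega+1)$. For a tuple $y=(y_1,\dots,y_n)$ of nonzero functions, write $\dlog y=\bigwedge_j dy_j/y_j$.

\begin{lem}\label{forms}
Let $K\subseteq M$ be function fields with $\operatorname{trdeg}(M/K)=n$, and let $\omega\neq0$ be a top form of $K$. Let $w$ be a divisorial or trivial valuation of $M$, and let $v=w|_K$. Then
\[
\lambda_w(\omega\wedge\dlog y)\ge\lambda_v(\omega)\quad\text{for all }y\in(M^\times)^n,
\]
and equality holds for some $y$. If $v$ is nontrivial, equality holds whenever the $y_j$ are units of $\sO_w$ whose residues form a transcendence basis of $k(w)/k(v)$.
\end{lem}
\begin{proof}
A top form $\dlog(u_1,\dots,u_N)$ has at most a simple pole along any prime divisor. Its residue is nonzero if $u_1$ has nonzero order and the other $u_i$ are units with algebraically independent residues.

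The assertions are unchanged when $\omega$ is multiplied by an element of $K^\times$. If $v$ is nontrivial, take $\omega=\dlog u$ with $u$ as just described for $v$. Then $\lambda_v(\omega)=0$, and all the assertions follow. If $v$ is trivial, take $\omega=\dlog u$ for a transcendence basis $u$ of $K$. When $w$ is nontrivial, equality is obtained by letting $y_1$ be a uniformizer and letting $y_2,\dots,y_n$ lift a transcendence basis of $k(w)/K$. When $w$ is trivial, any transcendence basis $y$ of $M/K$ gives equality.
\end{proof}

\subsection{Log discrepancies}
Let $X=\Spec R$ be a normal variety. Fix a rational top form $\omega\ne0$, and put $K_X=\Div\omega$. For a $\Q$-Weil divisor $G$, the infimum defining $v(G)$ is a limit over sufficiently divisible $m$. The function $G\mapsto v(G)$ is finite, subadditive and positively homogeneous, and $v(G+\Div g)=v(G)+v(g)$. We have
\[
A_{X,\Gamma}(v)=\lambda_v(\omega)-v(K_X+\Gamma).
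\]
This is the supremum described in the introduction, because each nonzero $s\in R(-m(K_X+\Gamma))$ gives a boundary $\frac1m\Div s-(K_X+\Gamma)$.

\begin{lem}\label{unif}
Let $u\ne0$ belong to the Jacobian ideal of $R$. Then $v(R(-G))\le v(G)+v(u)$ for all Weil divisors $G$ and all divisorial valuations $v$ over $X$.
\end{lem}
\begin{proof}
We may assume that $G$ is effective. The associated primes of $I=R(-G)$ have height one, so \cite[Theorem 1.1 (c)]{HH} gives $u^{k+1}I^{(k)}\subseteq I^k$ for all $k$. Here $I^{(k)}=R(-kG)$. Apply $v$, divide by $k$, and let $k\to\infty$.
\end{proof}

\subsection{Adjoint ideals}
Let $D,\Gamma,\ba,t$ be as in Theorem \ref{adjthm}. Suppose first that $K_X+D+\Gamma$ is $\Q$-Cartier, and take a log resolution on which the strict transform of $D$ is smooth. Then $\adj_D(X,D+\Gamma,\ba^t)$ consists of the $h\in R$ such that
\[
\ord_F h+A_{X,D+\Gamma}(\ord_F)>t\ord_F\ba
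\]
for every prime divisor $F$ on the resolution that is not in the strict transform of $D$. In general, $\adj_D(X,D+\Gamma,\ba^t)$ is the sum of the ideals $\adj_D(X,D+\Gamma+B,\ba^t)$ over the boundaries $B$ having no common component with $D$. By \cite[Proposition 2.8]{TY}, it equals one of these ideals, and allowing real boundaries does not change it. For $D=0$ it is the multiplier ideal $\J(X,\Gamma,\ba^t)$.

The next two lemmas convert between adjoint ideals and non-strict inequalities. By prime avoidance, we can fix a nonzero $u\in R$ with the following property:
\begin{equation}\label{choiceu}
\parbox{0.8\textwidth}{$u$ lies in $\ba$ and in the Jacobian ideal, vanishes on $\Supp\Gamma$ and on the singular locus of $D$, and vanishes on no component of $D$.}
\end{equation}

\begin{lem}\label{down}
For every $\varepsilon>0$ there are finitely many divisorial valuations $v_i$ over $X$ such that $\adj_D(X,D+\Gamma,\ba^t)$ contains every $h\in R$ satisfying
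\[
v_i(h)+A_{X,D+\Gamma}(v_i)\ge tv_i(\ba)+\varepsilon v_i(u)\quad\text{for all $i$.}
\]
\end{lem}
\begin{proof}
Choose $m>\max(1,1/\varepsilon)$ with $m\Gamma$ integral. Put $\Theta=K_X+D+\Gamma$ and $\bb=R(-m\Theta)$. Take a log resolution of $D+\Div u$, $\ba$ and $\bb$ which is an isomorphism over $\{u\ne0\}$ and on which the strict transform of $D$ is smooth. Let the $v_i$ be the orders along the components of the pullback of $\Div u$.

Let $s$ be a general linear combination of generators of $\bb$, and put $B=\frac1m\Div s-\Theta$. By Bertini's theorem, our resolution is also a log resolution of $D+\Gamma+B$, and $B$ has no common component with $D$. By Lemma \ref{unif},
\[
A_{X,D+\Gamma+B}(v_i)=\lambda_{v_i}(\omega)-\frac{v_i(\bb)}m>A_{X,D+\Gamma}(v_i)-\varepsilon v_i(u).
\]
Any other prime divisor on the resolution, outside the strict transform of $D$, has log discrepancy at least $1-1/m>0$, and $\ba$ does not vanish on it. Hence $h\in\adj_D(X,D+\Gamma+B,\ba^t)$.
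\end{proof}

\begin{lem}\label{up}
Let $Y=\Spec S$ be a normal variety and $0\ne s\in\adj_E(Y,E+\Delta,\bb^t)$. Let $E'$ be a sum of distinct components of $E$, and let $0\neq u\in S$ vanish on no component of $E'$. Then there are $\varepsilon>0$ and a $\Q$-Weil divisor $\Delta'\ge E'+\Delta$, with $K_Y+\Delta'$ $\Q$-Cartier, such that
\[
w(s)+A_{Y,\Delta'}(w)\ge tw(\bb)+\varepsilon w(u)
\]
for all divisorial valuations $w$ over $Y$.
\end{lem}
\begin{proof}
Let $B$ be a boundary computing the adjoint ideal. Choose a rational function $g$ of order $-1$ along the components of $E-E'$, of order $0$ along those of $E'$, and without other poles. For a small rational $\delta>0$, put $\Delta'=E+\Delta+B+\delta\Div g$.

It suffices to check the inequality along the finitely many components of a simple normal crossing divisor on a common log resolution of all the data. Along $E'$ it is clear. Along $E-E'$ it holds if $\varepsilon\ll\delta$. Along the other components it is strict for $\delta=\varepsilon=0$, so it holds for small $\delta$ and $\varepsilon$.
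\end{proof}

\section{Numerically pure morphisms}
We use the following notation until the end of Section \ref{idealsec}.

\begin{setting}\label{set}
Let $f\colon Y=\Spec S\to X=\Spec R$ be a dominant morphism of normal affine varieties. Let $K\subseteq L$ be the function fields, and put $d=\dim X$, $n=\dim Y-d$ and $S_K=S\otimes_RK$. For a prime divisor $P\subset X$, let $R_P$ be the local ring at its generic point, and put $S_P=S\otimes_RR_P$. For a Weil divisor $D$ on $X$, put
\[
S\langle -D\rangle=\bigcap_P R(-D)S_P\subseteq S_K .
\]
\end{setting}

Thus $s\in S_K$ lies in $S\langle-D\rangle$ if and only if $\ord_Gs\ge\ord_Gf^\circ D$ for every $G$ lying over a prime divisor of $X$. We will use numerical purity in the following form.

\begin{lem}\label{working}
Let $f$ be numerically pure and $D$ a Weil divisor on $X$. If $1=\sum_jg_js_j$ with $g_j\in K$ and $s_j\in S\langle-D\rangle$, then $\min_jv(g_j)+v(D)\le0$ for every divisorial valuation $v$ over $X$.
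\end{lem}
\begin{proof}
Choose nonzero $b,b'\in R$ such that $bs_j\in S$ and $b'g_j\in R$ for all $j$, and such that $D'=D+\Div b$ is effective. Then $bs_j\in S(-f^\circ D')$. Apply \eqref{np} to $D'$, to the ideal generated by the $b'g_j$, and to $h=bb'$.
\end{proof}

\begin{prop}\label{examples}
Each of the following conditions implies that $f$ is numerically pure.
\begin{enumerate}
\item $f$ is solid in the sense of \cite{Ho} at every closed point, that is, $H^d_\m(S)\ne0$ for every maximal ideal $\m\subset R$. This holds if $f$ is pure.
\item $X$ is $\Q$-factorial, $f$ maps no divisor into a subset of codimension at least two, and every divisorial valuation over $X$ extends to one over $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h,\ba,D,v$ be as in \eqref{np}. We may assume that $h\neq0$. Note that $h^k\in\ba^kS(-kf^\circ D)$ for all $k\ge1$. In case (2), choose $k$ with $kD$ Cartier. Then $S(-kf^\circ D)=R(-kD)S$, and we conclude by applying an extension of $v$.

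Consider (1). If $f$ is pure, then $H^d_\m(R)$ injects into $H^d_\m(R)\otimes_RS=H^d_\m(S)$, so the condition holds. Now choose $\m$ containing the center of $v$, and let $\widehat R$ be the $\m$-adic completion, which is a normal domain. The Matlis dual of $H^d_\m(S)$ is $\Hom_R(S,\omega_{\widehat R})$, and $\omega_{\widehat R}$ embeds in $\widehat R$. So there is a nonzero $R$-linear map $\xi\colon S\to\widehat R$. After composing with multiplication by an element of $S$, we may assume that $\xi(1)\ne0$.

Let $s\in S(-kf^\circ D)$. Then $bs\in R(-kD)S$ for some $b\in R$ vanishing on no component of $D$. By flatness, $b$ is a nonzerodivisor on $\widehat R/R(-kD)\widehat R$, so $\xi(s)\in R(-kD)\widehat R$. Therefore
\[
\xi(1)h^k\in\ba^kR(-kD)\widehat R\quad\text{for all }k\geq1 .
\]
The ring $\widehat R\otimes_R\sO_v$ is a localization of a chart of a blowup of $\Spec\widehat R$, hence a Noetherian domain. A uniformizer $z$ of $\sO_v$ is not a unit in it, because $R_\m\to\widehat R$ is faithfully flat. If $v(h)<v(\ba)+v(D)$, then $\xi(1)$ is divisible by every power of $z$ in this ring. This contradicts Krull's intersection theorem.
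\end{proof}

\begin{eg}\label{nonsolid}
Let $Y$ be the variety of pairs $(\pi,M)$ of $2\times2$ matrices such that $\pi$ is an idempotent of rank one and $\pi M=M$. It is a rank two vector bundle over an affine quadric surface. It is also an $\mathbb A^1$-bundle over a small resolution of the cone $\{\det M=0\}$. Composing with a finite linear projection of this cone gives $f\colon Y\to\mathbb A^3$, which satisfies condition (2) above.

The fiber over the origin is supported on the zero section, which is locally defined by two equations. So $H^3_\m(S)=0$. Thus $f$ is numerically pure, but neither pure nor solid.
\end{eg}

\section{Top forms on fiber products}
This section makes no purity assumption. For $r\ge1$, tensor powers of $S$, $S_P$ and $S_K$ are taken over $R$. The ring $S_K^{\otimes r}$ is normal, since the characteristic is zero. Let $T$ be the integral closure in $S_K^{\otimes r}$ of the image of $S^{\otimes r}$, and put $T_P=T\otimes_RR_P$.

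\begin{prop}\label{key}
With notation as in Setting \ref{set}, let $\Gamma$ and $\Delta$ be effective $\Q$-Weil divisors satisfying the Hurwitz condition, with $K_Y+\Delta$ $\Q$-Cartier. Let $v$ be a divisorial valuation over $X$ with value group $\mathbb Z$. Let $0\ne s\in S_K$ and $a\in\R$, and assume that
\begin{equation}\label{hyp}
w(s)+A_{Y,\Delta}(w)\ge ca
\end{equation}
for every divisorial valuation $w$ over $Y$ such that $w|_K=cv$ with $c\ge0$. Put $\Theta=K_X+\Gamma$ and $\beta=\lambda_v(\omega)-a$.

Then there is a constant $C$ such that, for every $r\geq1$ with $r\Gamma$ integral,
\[
s^{\otimes r}=\sum_jg_j\sigma_j,\qquad g_j\in K,\quad v(g_j)\ge-r\beta-C,\quad \sigma_j\in\bigcap_PR(-r\Theta)T_P .
\]
If $\Delta\ge f^\circ\Gamma$, then moreover $\sigma_j\in\bigcap_PR(-r\Theta)S_P^{\otimes r}$.
\end{prop}

\begin{proof}
We first make some choices that do not depend on $r$. Write $v=\ord_{P_0}$ for a prime divisor $P_0$ on a projective resolution $X'\to X$. This resolution is the blowup of an ideal $\q\subseteq R$, say with $N$ generators. Let $z\in K$ be a uniformizer of $v$. Fix a relative top form $\eta\ne0$ of $L/K$, and put $K_Y=\Div(\omega\wedge\eta)$.

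Let $\Sigma$ be the set consisting of the components of $K_X$ and of $\Gamma$, together with the prime divisors $P$ over which lies a component of $\Delta$ or a divisor $G$ with $e_G>1$. This set is finite by generic smoothness. Choose $0\ne b\in R$ with $\ord_Pb\ge\lambda_{\ord_P}(\omega)$ for all $P\in\Sigma$.

Put $Z=\Spec T$, with projections $p_i\colon Z\to Y$. It is a disjoint union of normal varieties of dimension $d+rn$, each of which dominates every factor $Y$. We argue on each of them.

\smallskip
\emph{Step 1. Log discrepancies on $Z$.}
Let $w$ be a divisorial valuation over $Z$. Write $w_i$ for its restriction to $L$ along $p_i$, and put $w_0=w|_K$. For nonzero relative top forms $\eta_1,\dots,\eta_r$ of $L/K$ we have
\begin{equation}\label{fubini}
\lambda_w(\omega\wedge p_1^*\eta_1\wedge\dots\wedge p_r^*\eta_r)\ge\sum_i\lambda_{w_i}(\omega\wedge\eta_i)-(r-1)\lambda_{w_0}(\omega).
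\end{equation}
Indeed, we may rescale the $\eta_i$ so that $\eta_i=\dlog y^{(i)}$, where $y^{(i)}$ gives equality for $w_i$ in Lemma \ref{forms}. The right-hand side is then $\lambda_{w_0}(\omega)$, and Lemma \ref{forms} applies to $w$.

Suppose that the center of $w$ is a prime divisor of $Z$ dominating a prime divisor $P\subset X$. Then $k(w)$ has transcendence degree $rn$ over $\C(P)$. It is algebraic over the compositum of the function fields of the centers of the $w_i$ on $Y$, and each of these has transcendence degree at most $n$ over $\C(P)$. So these centers are prime divisors $G_i$ lying over $P$, and their transcendence bases together form one of $k(w)/\C(P)$. By Lemma \ref{forms}, \eqref{fubini} is an equality in this case.

Put $K_Z=\Div(\omega\wedge p_1^*\eta\wedge\dots\wedge p_r^*\eta)$. Define $\Delta_Z$ by
\[
K_Z+\Delta_Z=\sum_i p_i^*(K_Y+\Delta),
\]
and write $A_Z=A_{Z,\Delta_Z}$. On the generic fiber over $X$ we have $\Delta_Z=\sum p_i^*\Delta\ge0$. By \eqref{fubini},
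\begin{equation}\label{AZ}
A_Z(w)\ge\sum_iA_{Y,\Delta}(w_i)-(r-1)\lambda_{w_0}(\omega),
\end{equation}
with equality in the case just described.

\smallskip
\emph{Step 2. A division property.}
Let $Z'\to Z$ be the blowup of $\q T$, and put $\mathcal L=\q\sO_{Z'}$, which is ample over $Z$. Take a projective morphism $\rho\colon\widetilde Z\to Z'$ that is a log resolution of $(Z,\Delta_Z)$. Let $\widetilde\Delta$ be the crepant pullback of $\Delta_Z$. Let $\Xi$ be the sum of the prime divisors whose coefficient in $\widetilde\Delta$ is a positive integer, and put
\[
\mathcal F=\sO_{\widetilde Z}(-\lfloor\widetilde\Delta\rfloor+\Xi).
\]
A rational function $\sigma$ is a section of $\mathcal F$ along a prime divisor $F$ if and only if
\begin{equation}\label{secF}
\ord_F\sigma+A_Z(\ord_F)\ge0,\quad\text{with strict inequality if }A_Z(\ord_F)\ge1 .
\end{equation}
In particular, sections of $\mathcal F$ have no pole along a divisor whose coefficient in $\widetilde\Delta$ is nonnegative.

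We use the following vanishing theorem \cite[Theorem 6.3 (ii)]{Fuj}. Let $\Delta_0$ be a simple normal crossing divisor on $\widetilde Z$ with coefficients in $[0,1]$, and let $H$ be a Cartier divisor. If $H-(K_{\widetilde Z}+\Delta_0)$ is $\Q$-linearly equivalent to the pullback of an ample $\Q$-divisor on $Z'$, then $H^i(Z',\rho_*\sO(H))=0$ for $i>0$.

Take $\Delta_0=\{\widetilde\Delta\}+\Xi$. The divisor $-\lfloor\widetilde\Delta\rfloor+\Xi$ differs from $K_{\widetilde Z}+\Delta_0$ by a $\Q$-Cartier divisor pulled back from the affine scheme $Z$. Hence $H^i(Z',\rho_*\mathcal F\otimes\mathcal L^j)=0$ for all $i,j>0$. Put $M_j=H^0(Z',\rho_*\mathcal F\otimes\mathcal L^j)$. The Koszul complex on the $N$ generators of $\mathcal L$ is locally split exact. Tensoring it with $\rho_*\mathcal F\otimes\mathcal L^j$ and using the vanishing, we get $M_j=\q M_{j-1}$ for $j>N$. Consequently,
\begin{equation}\label{skoda}
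M_j\subseteq\q^{\,j-N}M_0\quad\text{for }j\ge N .
\end{equation}

\smallskip
\emph{Step 3. Expanding $s^{\otimes r}$.}
Put $k=\lfloor r\beta-\lambda_v(\omega)\rfloor+1$ and $\sigma=z^ks^{\otimes r}$. Let $F\subset\widetilde Z$ be a prime divisor with $\ord_F|_K=cv$ for some $c\geq0$. By \eqref{hyp} and \eqref{AZ},
\[
\ord_F\sigma+A_Z(\ord_F)\ge c\,(k-r\beta+\lambda_v(\omega)).
\]
This is positive if $c>0$. If $c=0$, it is nonnegative, and in addition $\ord_F\sigma\ge0$. So \eqref{secF} holds in both cases.

Hence the poles of $\sigma$, as a section of $\mathcal F$, map into a closed subset of $X'$ that does not contain $P_0$. For some $j\ge N$ there is a section $b_0$ of $\q^j\sO_{X'}$ that is a generator at the generic point of $P_0$ and vanishes to high order on this subset. Then $v(b_0)=jv(\q)$ and $b_0\sigma\in M_j$. By \eqref{skoda}, $\sigma$ is a linear combination of elements $\tau\in M_0$ with coefficients in $K$ of value at least $-Nv(\q)$.

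Thus $s^{\otimes r}$ is a combination of elements $b\tau$, where $\tau\in M_0$, with coefficients of value at least $-r\beta-C$. Here
\[
C=Nv(\q)+v(b)+1-\lambda_v(\omega)
\]
does not depend on $r$. It remains to show that the elements $b\tau$ lie in the stated modules.

\smallskip
\emph{Step 4. The conditions in codimension one.}
We have $\tau\in S_K^{\otimes r}$, because $\Delta_Z$ is effective on the generic fiber. Fix $P$, and put $\kappa=\lambda_{\ord_P}(\omega)$ and $\theta=\ord_P\Theta$, so that $1-\ord_P\Gamma=\kappa-\theta$. Let $w$ be the valuation of a prime divisor of $Z$ over $P$, normalized so that $w|_K=\ord_P$. With $G_i$ as in Step 1 and $e_i=e_{G_i}$, we have $w_i=\ord_{G_i}/e_i$.

If $P\notin\Sigma$, then $f$ is smooth at the generic points of the $G_i$. So $w$ is the order along a divisor with coefficient zero in $\Delta_Z$, and $w(b\tau)\ge0=r\theta$. If $P\in\Sigma$, then \eqref{secF} and the equality in \eqref{AZ} give
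\begin{equation}\label{codimone}
w(b\tau)\ge r\kappa-\sum_iA_{Y,\Delta}(w_i).
\end{equation}
The Hurwitz condition says that $A_{Y,\Delta}(w_i)\le\kappa-\theta$, so again $w(b\tau)\ge r\theta$. Since $T_P$ is normal, $b\tau\in R(-r\Theta)T_P$.

Now assume that $\Delta\ge f^\circ\Gamma$. Then $A_{Y,\Delta}(w_i)\le\kappa-\theta-(1-1/e_i)$. Let $z_P$ be a uniformizer of $R_P$, and put $\tau'=z_P^{-r\theta}b\tau$. For $P\in\Sigma$, \eqref{codimone} gives
\begin{equation}\label{conductor}
w(\tau')\ge\sum_i(1-1/e_i).
\end{equation}
This also holds for $P\notin\Sigma$, where every $e_i$ is $1$.

We must show that $\tau'$ lies in the ring $O=S_P^{\otimes r}$. This ring is flat over $R_P$ and has normalization $T_P$. The algebra $S_P/z_PS_P$ has no embedded primes, and hence neither does its tensor power $O/z_PO$. So it suffices to show that $\tau'\in O_\p$ for each minimal prime $\p$ of $z_PO$.

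Such a prime maps to the generic points of divisors $G_1,\dots,G_r$, at which $f$ is a flat local complete intersection morphism. Let $\eta_i$ generate $\omega_{Y/X}$ at $G_i$, and let $\omega'$ generate $\omega_X$ at $P$. Then $O_\p$ is Gorenstein, and its dualizing module is generated by
\[
\Omega'=\omega'\wedge p_1^*\eta_1\wedge\dots\wedge p_r^*\eta_r .
\]
For each $w$ above $\p$, the equality in \eqref{fubini} gives $\lambda_w(\Omega')=1-\sum_i(1-1/e_i)$. By \eqref{conductor}, $\lambda_w(\tau'\Omega')>0$. Thus $\tau'\Omega'$ is a regular form on the normalization of $O_\p$. The trace map embeds such forms in the dualizing module of $O_\p$, so $\tau'\in O_\p$.
\end{proof}

\section{Lifting valuations}\label{liftsec}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $v=\ord_{P_0}$, with $X'$ and $z$ as in the previous section. Take a projective log resolution $\widetilde Y\to Y$ with a morphism $g\colon\widetilde Y\to X'$. We require the crepant pullback $\widetilde\Delta$ of $\Delta$ and $g^*P_0$ together to have simple normal crossing support.

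Let $S\sO_v\subseteq L$ be the subring generated by $S$ and $\sO_v$. The scheme $\widetilde Y_v=\widetilde Y\times_{X'}\Spec\sO_v$ is proper and birational over $\Spec S\sO_v$. By Lemma \ref{working} with $D=0$, $z$ is not a unit in $S\sO_v$. So the closed fiber $\sum_i e_iF_i$ of $\widetilde Y_v$ is nonempty.

Call a prime divisor $F\subset\widetilde Y$ \emph{bad} if it dominates $X$ and $A_{Y,\Delta}(\ord_F)<0$. Suppose that a bad divisor $F$ meets some $F_i$ in $\widetilde Y_v$. Consider the monomial valuations at a generic point of $F\cap F_i$ with weights $m$ on $F$ and $1/e_i$ on $F_i$. They extend $v$, and their log discrepancies tend to $-\infty$ as $m\to\infty$. The theorem follows in this case.

So assume that no bad divisor meets the closed fiber. Put
\[
a=\min_i A_{Y,\Delta}(\ord_{F_i})/e_i .
\]
The minimum is the log discrepancy of an extension $\ord_{F_i}/e_i$ of $v$, so it suffices to prove that $a\le A_{X,\Gamma}(v)$.

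Near the closed fiber, $\widetilde\Delta+a\,g^*P_0$ has coefficients at most one. Hence $A_{Y,\Delta}(w)\ge ca$ whenever $w|_K=cv$ with $c>0$. By properness, the image of the bad divisors in $\Spec S\sO_v$ is closed and disjoint from $V(z)$. Thus there is $s\in1+zS\sO_v$ vanishing to as high an order as we wish along every bad divisor. Then $\widetilde\Delta-\Div s$ is, on the generic fiber, at most a reduced simple normal crossing divisor. So \eqref{hyp} holds for $c=0$. It also holds for $c>0$, since then $w(s)=0$.

Apply Proposition \ref{key}. The multiplication map $S_K^{\otimes r}\to S_K$ sends $T_P$ into $S_P$, because $S_P$ is normal. Hence $s^r$ belongs to the $S\sO_v$-module
\[
\mathcal M=\Bigl\{\sum_j g_js_j\Bigm| g_j\in K,\ v(g_j)\ge-r\beta-C,\ s_j\in S\langle-r\Theta\rangle\Bigr\}.
\]
This module also contains a power of $z$, because $S\langle-r\Theta\rangle\supseteq R(-r\Theta)$. Since $s$ and $z$ generate the unit ideal of $S\sO_v$, we get $1\in\mathcal M$. Lemma \ref{working} now gives $rv(\Theta)\le r\beta+C$. Letting $r\to\infty$, we obtain $v(\Theta)\le\lambda_v(\omega)-a$. This is the inequality $a\le A_{X,\Gamma}(v)$.
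\end{proof}

\begin{rem}
The proof uses \eqref{np} only for the given $v$. For that, the proof of Proposition \ref{examples} (1) needs only one maximal ideal containing the center of $v$. Passing to affine neighborhoods, we see that Theorem \ref{main} also holds for pure morphisms of normal varieties that are not affine, in the sense of \cite[Appendix]{Zhu}.
\end{rem}

\section{Behavior of adjoint ideals and non-lc ideals}\label{idealsec}

\begin{proof}[Proof of Theorem \ref{adjthm}]
For (1) and (2), fix $u\in R$ as in \eqref{choiceu}.

(1) Let $s\neq0$ belong to the left-hand side. By flatness, every component of $E$ lies over a component of $D$. Apply Lemma \ref{up} with $E'=E$ to obtain $\Delta'\ge f^*(D+\Gamma)$ and $\varepsilon>0$.

Let $v$ be a divisorial valuation over $X$ with value group $\mathbb Z$ and uniformizer $z$. Put $a=tv(\ba)+\varepsilon v(u)$ and
\[
I_v=\{h\in R\mid v(h)\ge a-A_{X,D+\Gamma}(v)\}.
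\]
We claim that $s\in I_vS$.

The hypotheses of Proposition \ref{key} hold for $D+\Gamma$, $\Delta'$, $s$ and $a$. Put $\Theta=K_X+D+\Gamma$. Tensoring the injection $K/R(-r\Theta)\to\bigoplus_PK/R(-r\Theta)R_P$ with the flat algebra $S^{\otimes r}$, we find that
\[
\bigcap_PR(-r\Theta)S_P^{\otimes r}=R(-r\Theta)S^{\otimes r}.
\]
Put $S_v=S\otimes_R\sO_v$. We conclude that $s^{\otimes r}\in z^{k_r}S_v^{\otimes r}$ for an integer
\[
k_r\ge rv(\Theta)-r\beta-C=r(a-A_{X,D+\Gamma}(v))-C .
\]
Suppose that $s\in z^kS_v\setminus z^{k+1}S_v$. Then $(s/z^k)^{\otimes r}$ is nonzero modulo $z$, since it is a tensor power of a nonzero vector over $k(v)$. Hence $rk\ge k_r$ for all $r$ considered, and $k\ge a-A_{X,D+\Gamma}(v)$.

Whether or not such a $k$ exists, we obtain $s\in z^{k_0}S_v$, where $k_0=\max(0,\lceil a-A_{X,D+\Gamma}(v)\rceil)$. Now $R/I_v$ injects into $\sO_v/z^{k_0}\sO_v$, so the claim follows by flatness.

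By Lemma \ref{down}, $\adj_D(X,D+\Gamma,\ba^t)$ contains a finite intersection of ideals $I_v$. Finite intersections commute with flat extension, so (1) follows.

(2) Let $h\ne0$ belong to the left-hand side. Let $E'$ be the sum of the prime divisors lying over components of $D$. Apply Lemma \ref{up} to $h$, $E'$ and $u$, obtaining $\Delta'\ge E'+\Delta$ and $\varepsilon>0$.

The divisors $D+\Gamma$ and $\Delta'$ satisfy the Hurwitz condition. Over $D$ this holds because $\Delta'\ge E'$, and elsewhere it holds because $\Delta'\ge\Delta$. Given $v$, let $w$ be the extension provided by Theorem \ref{main}. Then
\[
v(h)+A_{X,D+\Gamma}(v)\ge w(h)+A_{Y,\Delta'}(w)\ge tv(\ba)+\varepsilon v(u).
\]
Lemma \ref{down} completes the proof.

(3) Choose a boundary $B$ on $Y$ and a nonzero $b\in\J(Y,B)\cap R$. Let $h,\ba,D,v$ be as in \eqref{np}, with $h\ne0$. For $k\geq1$, the element $h^k$ is a sum of products $gs$ with $g\in\ba^k$ and $0\ne s\in S(-kf^\circ D)$. For each of them,
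\[
bgs\in\J(Y,B+\Div s,\ba^kS)\subseteq\J(Y,kf^\circ D,\ba^kS).
\]
So $bh^k\in\J(X,kD,\ba^k)$ by assumption, and hence
\[
v(b)+kv(h)+A_{X,kD}(v)>kv(\ba).
\]
By subadditivity, $A_{X,kD}(v)\le\lambda_v(\omega)+v(-K_X)-kv(D)$. Dividing by $k$ and letting $k\to\infty$ gives $v(h)\ge v(\ba)+v(D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonlc}]
Given $v$, take $w$ as in Theorem \ref{main}. If $h\in\J'(Y,\Delta,(\ba S)^t)\cap R$, then
\[
v(h)+A_{X,\Gamma}(v)\ge w(h)+A_{Y,\Delta}(w)\ge tv(\ba).
\]
If $(Y,\Delta)$ is lc, then $0\le A_{Y,\Delta}(w)\le A_{X,\Gamma}(v)$, which gives the other assertions.
\end{proof}

\begin{rem}\label{lcrem}
Suppose that $(Y,f^*\Gamma)$ is of lc type. The real divisors $\Delta\ge f^\circ\Gamma$ supported on a fixed divisor, with $K_Y+\Delta$ $\R$-Cartier and $(Y,\Delta)$ lc, form a rational polytope. So we can choose such a $\Delta$ with rational coefficients. If $f$ is numerically pure and $K_X+\Gamma$ is $\Q$-Cartier, Corollary \ref{nonlc} then shows that $(X,\Gamma)$ is lc.
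\end{rem}

\section{The inequality is not realized by a boundary}\label{exsec}
We now prove Theorem \ref{counter}. The obstruction is infinitesimal, in the spirit of Keel's example \cite{Ke} of a nef and big line bundle that is not semiample.

\subsection{A family of surfaces}
Let $C$ be a smooth projective curve of genus at least two, and let $\vartheta$ be a line bundle with $\vartheta^2=\omega_C$. Put $V=C\times\PP^1$, with homogeneous coordinates $t_0,t_1$ on $\PP^1$.

\begin{lem}\label{family}
There are a smooth morphism $W\to V$ of relative dimension two, a projective birational morphism $\pi\colon W\to X$ onto a normal affine variety, and a prime divisor $Z\subset W$ smooth over $V$, with the following properties.
\begin{enumerate}
\item $\pi$ contracts $Z$ to a point and is an isomorphism elsewhere.
\item There is a section $\eta$ of $\omega_{W/V}(Z)\otimes\sO_{\PP^1}(1)$ whose zero divisor $F$ meets $Z$, contains no fiber of $Z\to V$, and is such that $W\setminus F\to V$ is affine.
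\item Every regular function on $W\setminus(F\cup Z)$ is regular along $Z$ and constant on $Z\setminus F$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathcal A=\vartheta\boxtimes\sO(1)$, which is ample on $V$. Consider
\[
H=x_0^4+x_1^4+x_2^4,\qquad \ell=t_0x_0+t_1x_1,
\]
and the derivations
\[
\partial'=x_2^3\Bigl(t_1\frac{\partial}{\partial x_0}-t_0\frac{\partial}{\partial x_1}\Bigr),\qquad
\partial''=(t_0x_1^3-t_1x_0^3)\frac{\partial}{\partial x_2}.
\]
Both are locally nilpotent, raise degrees by two, and kill $\ell$. Their sum $\partial$ kills $H$.

Cover $C$ by two affine open sets $C_1$ and $C_2$. Choose $\alpha_0\in H^0(C_1\cap C_2,\omega_C)$ with nonzero class in $H^1(C,\omega_C)$, and put $\alpha=t_0\alpha_0$. Over $(C_1\cap C_2)\times\PP^1$, both $\alpha\partial'$ and $\alpha\partial''$ are derivations of the $\sO_V$-algebra
\[
\bigoplus_{j\ge0}\mathcal A^j\otimes\C[x_0,x_1,x_2]_j .
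\]
Glue the spectra of this algebra over $C_1\times\PP^1$ and $C_2\times\PP^1$ by the automorphism $\exp(\alpha\partial')\exp(\alpha\partial'')$. This automorphism equals $1+\alpha\partial$ up to terms that raise degrees by at least four. We obtain an $\mathbb A^3$-bundle $\mathcal W\to V$ with a zero section, whose ideal we denote by $I$.

The gluing preserves $\ell$ and $dx_0\wedge dx_1\wedge dx_2$. So these are global sections of $\mathcal A^{-1}\otimes\sO_{\PP^1}(1)$ and of $\omega_{\mathcal W/V}\otimes\mathcal A^{-3}$, respectively. Since $\partial H=0$, the polynomial $H$ is a global section of $\mathcal A^{-4}$ modulo $I^8$. We have $H^1(V,\mathcal A^{j-4})=0$ for $j\ge8$, so it extends to the formal completion along the zero section.

Blow up the zero section. The exceptional divisor $\mathcal E=\PP^2\times V$ has ample conormal bundle $\sO(1)\boxtimes\mathcal A$. By Artin's contraction theorem \cite[Theorems 3.1 and 6.2]{Art}, $\mathcal E$ contracts to a point of an algebraic space. Pull everything back to an affine \'etale neighborhood of this point that has a single point above it. By the theorem on formal functions, there is now a section $\widetilde H$ of $\mathcal A^{-4}$ congruent to $H$ modulo $\sO(-8\mathcal E)$.

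Write $\Div\widetilde H=4\mathcal E+W$. Then $Z=W\cap\mathcal E$ equals $Q\times V$ as a scheme, where $Q\subset\PP^2$ is the smooth quartic $\{H=0\}$. After shrinking the neighborhood, $W$ is connected and smooth over $V$. Put $X=\Spec H^0(W,\sO_W)$. Then (1) holds, and $\pi$ is projective because $-Z$ is $\pi$-ample.

The form $\ell\,dx_0\wedge dx_1\wedge dx_2/\widetilde H$ has simple poles along $\mathcal E$ and $W$. Let $\eta$ be its residue along $W$. Its zero divisor $F$ cuts out $\{\ell=0\}$ on $Z$. The positive-dimensional fibers of the projective morphism $W\to X\times V$ are copies of $Q$, so $F$ is relatively ample for this morphism. Hence $W\setminus F$ is affine over $X\times V$, and therefore over $V$. This proves (2).

Let $s$ be regular on $W\setminus(F\cup Z)$. The set $Z\setminus F$ is covered by complete curves $\{q\}\times C\times\{t\}$, on which $\sO(Z)$ has negative degree. So $s$ has no pole along $Z$.

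Fix $t\in\PP^1$ with $t_0\ne0$, and let $\Lambda$ be the graded domain $\C[x_0,x_1,x_2,\ell^{-1}]/(H)$. Over $C_i\times\{t\}$, the thickening $3Z\setminus F$ has structure sheaf $\bigoplus_{j=0}^2\vartheta^j\otimes\Lambda_j$, and the two pieces are glued by $1+\alpha\partial$. The degree zero parts of $s$ on the two pieces glue to an element $s_0\in\Lambda_0$. The degree two parts show that $\alpha\otimes\partial s_0$ is a coboundary. Therefore $\partial s_0=0$.

The derivation $\partial$ is nonzero on $\Lambda$, which has transcendence degree two, and it kills $\ell$. A nonconstant element of $\Lambda_0$ is algebraically independent of $\ell$, so $s_0$ must be constant. Thus $s$ is constant on the general fibers of the smooth surjection $Z\setminus F\to\PP^1$. Hence $s|_{Z\setminus F}$ comes from a regular function on $\PP^1$, which proves (3).
\end{proof}

\subsection{The pure morphism}

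\begin{proof}[Proof of Theorem \ref{counter}]
Write $X=\Spec R$ and $v=\ord_Z$, and put $X^\circ=X\setminus\pi(F)\cong W\setminus(F\cup Z)$. Let $Y^\circ$ be the connected component of $X^\circ\times_V(W\setminus F)$ containing the diagonal, with projections $p_1$ and $p_2$. The morphism $p_1\colon Y^\circ\to X^\circ$ is smooth and affine, and the diagonal is a section of it.

Since $X^\circ$ is quasi-affine, the algebra $p_{1*}\sO_{Y^\circ}$ is generated by finitely many global functions vanishing on the diagonal. We include among them $p_2^*g-p_1^*g$ for a set of generators $g$ of $R$. Let $S$ be the normalization of the $R$-algebra that they generate, and put $Y=\Spec S$. Then $f\colon Y\to X$ restricts to $p_1$ over $X^\circ$. Restriction to the diagonal maps $S$ to functions integral over $R$, hence onto $R$. So $f$ has a section.

Put $t=t_0/t_1$ and $\eta_0=p_2^*(\eta/t_0)$, and let $W_0\subset W$ be the divisor $\{t_0=0\}$. Put
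\[
\omega_1=\dlog(1+t,u_1,u_2,u_3),
\]
where $u_1$ is a uniformizer of $v$, and $u_2,u_3$ are units whose residues are algebraically independent over $\C(t)$. Then $\lambda_v(\omega_1)=0$. We claim that
\begin{equation}\label{logform}
\lambda_w(\omega_1\wedge\eta_0)\ge0\quad\text{for every divisorial valuation $w$ over $Y$.}
\end{equation}
Since $p_2^*R\subseteq S$, the restriction of $w$ along $p_2$ has a center on $W$. Near this center, after trivializing $\sO_{\PP^1}(1)$, the form $\eta$ is a regular multiple of $\dlog(y_1,y_2)$ for suitable relative coordinates $y_1,y_2$. If the center is not in $W_0$, then $t_0$ is such a trivialization. Otherwise $t_1$ is one, and $t^{-1}\dlog(1+t)=(1+t)^{-1}\dlog t$ with $w(1+t)=0$. In both cases $\omega_1\wedge\eta_0$ is an $\sO_w$-multiple of a $\dlog$ form. This proves \eqref{logform}.

For a nonzero $h\in R$ and an integer $c$, set
\[
\omega=\omega_1/h,\qquad \Gamma=-\Div_X\omega+\pi_*W_0-c\,\pi_*F,\qquad \Delta=-\Div_Y(\omega\wedge\eta_0).
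\]
Over $X^\circ$ we have $\Delta=p_2^*Z+f^*\Gamma$. Only finitely many prime divisors of $Y$ lie over components of $\pi_*F$. So, for $c\gg0$, we have $\ord_G\Delta\ge\ord_Gf^\circ\Gamma$ for every $G$ lying over a prime divisor of $X$. This property does not depend on $h$. No negative component of $\Delta$ dominates $X$, so we can choose $h$ making both $\Gamma$ and $\Delta$ effective. Then $\Delta\ge f^\circ\Gamma$ and $K_Y+\Delta\sim0$. By \eqref{logform},
\begin{equation}\label{Yside}
w(h)+A_{Y,\Delta}(w)\ge0\quad\text{for all divisorial $w$ over $Y$.}
\end{equation}

On the other hand, take $K_X=\Div\omega$, so that $K_X+\Gamma=\pi_*W_0-c\,\pi_*F$. For $m\ge1$, every element of $R(-m(K_X+\Gamma))$ is regular on $X^\circ$ and vanishes on $W_0\cap X^\circ$. By Lemma \ref{family} (3), it is constant on $Z\setminus F$. The constant is zero, because $W_0$ meets $Z\setminus F$. Thus $v(R(-m(K_X+\Gamma)))>0$ for all $m\ge1$.

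Let $B$ be a boundary, and choose $m$ with $m(K_X+\Gamma+B)$ Cartier. Since $R(-m(K_X+\Gamma+B))\subseteq R(-m(K_X+\Gamma))$, we have $v(K_X+\Gamma+B)>0$. Hence
\begin{equation}\label{Xside}
A_{X,\Gamma+B}(v)<\lambda_v(\omega)=-v(h).
\end{equation}
Together, \eqref{Yside} and \eqref{Xside} give the first assertion. By \eqref{Yside}, $h$ lies in $\J'(Y,\Delta)\cap R$. By \eqref{Xside}, every element of $\sum_B\J'(X,\Gamma+B)$ has $v$-value greater than $v(h)$. So $h$ does not lie in this sum.
\end{proof}

\end{document}
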